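# Regular wonderful compactifications for inseparable Weil restrictions and their Bruhat–Tits models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weil restriction along an inseparable extension destroys properness, so the wonderful compactification does not pass to pseudo-reductive groups. We construct a replacement. For any finite extension of a global or local function field, and for any finite modular extension of any field, we show that the Weil restriction of the complement of a normal crossings divisor in a smooth projective variety has a regular projective equivariant compactification with strict normal crossings boundary. There is no restriction on the dimension or on the inseparable degree. This gives wonderful compactifications of the basic pseudo-reductive groups, regular compactifications of pseudo-flag varieties, and regular projective compactifications of parahoric group schemes of such groups. The method iterates the Green–Griffiths compactification of jet spaces along a flag of foliations.

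## 1. Introduction

Let $k$ be a field of characteristic $p>0$, let $k'/k$ be a finite extension, and let $G'$ be a nontrivial adjoint semisimple $k'$-group. Its wonderful compactification $\overline{G'}$ [DP83, Str87] is smooth and projective, with normal crossings boundary. If $k'/k$ is separable, then $\operatorname{Res}_{k'/k}\overline{G'}$ is the wonderful compactification of $G=\operatorname{Res}_{k'/k}G'$. Otherwise this Weil restriction is not proper, and $G$ is pseudo-reductive but not reductive. Such groups are the main building blocks of linear algebraic groups over imperfect fields [CGP15]. They have a Bruhat–Tits theory [Lou22], and their buildings have polyhedral compactifications [Cha22].

Smooth projective equivariant compactifications are known for adjoint reductive group schemes [Li23] and for isotrivial ones [Nat26]. Li [Li25] constructed wonderful embeddings of the Bruhat–Tits group schemes of an adjoint group, and showed that they are projective only when the group scheme is reductive. A general smooth connected group over an imperfect field has a normal projective equivariant compactification, but may have no smooth compactification [Bri17].

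The natural thing to ask for is therefore a *regular* compactification with normal crossings boundary. This is a problem of resolution of singularities, which is known in dimension at most three [CP19]. For instance, the description of pseudo-proper varieties by regular compactifications in [BČS25] is conditional on resolution. We solve the problem for Weil restrictions, in every dimension and equivariantly, under the following hypothesis.

A finite purely inseparable extension is *modular* [Swe68] if it has the form $k(t_1^{1/q_1},\dots,t_n^{1/q_n})$, where the $t_a\in k$ are $p$-independent and the $q_a$ are powers of $p$. Call a nonzero finite reduced $k$-algebra $k'$ *admissible* if

- (a) $[k:k^p]\le p$, or
- (b) $k'$ is étale over a modular extension of $k$.

Case (a) covers every finite extension of a global or local function field. Case (b) covers every finite purely inseparable extension when $[k:k^p]\le p^2$ (Lemma 2.2).

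**Theorem 1.1.** Let $k'$ be admissible. Let $Z$ be a smooth projective $k'$-scheme, $D\subset Z$ a relative normal crossings divisor, and $H$ a smooth $k'$-group of finite type acting on $(Z,D)$. There is a projective $k$-scheme $W$ such that

- (i) $W$ is regular;
- (ii) $\operatorname{Res}_{k'/k}(Z\setminus D)$ is the complement of a strict normal crossings divisor in $W$;
- (iii) the action of $\operatorname{Res}_{k'/k}H$ extends to $W$.

Taking $Z=\overline{G'}$ and $H=G'\times G'$ compactifies $G$. The scheme $W$ is obtained from an explicit orbifold, whose boundary has the same shape as in the classical case.

**Theorem 1.2.** Let $k'/k$ be modular of degree $p^N$, and let $G'$ be split with set of simple roots $\Delta$. Then $G$ embeds $(G\times G)$-equivariantly in a regular proper tame stack $\mathcal W$ with projective coarse space. Moreover:

1. the boundary consists of regular stable divisors $D_\alpha$ ($\alpha\in\Delta$) and $E_1,\dots,E_N$ with normal crossings;
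2. every subfamily of these divisors has nonempty irreducible intersection;
3. if $k'/k$ is simple, the non-smooth locus of $\mathcal W$ is $E_1\cup\dots\cup E_N$.

Quotients by pseudo-parabolic subgroups are usually not proper. For them, regularity is the best possible conclusion.

**Theorem 1.3.** Let $L$ be a smooth connected affine $k$-group and $P$ a pseudo-parabolic subgroup.

1. If $[k:k^p]\le p$ and $p\ge5$, then $L/P$ has a regular projective equivariant compactification with strict normal crossings boundary.
2. If $L/P$ is not proper, it has no smooth equivariant compactification.

Now let $k$ be strictly Henselian and discretely valued, with ring of integers $\mathfrak o$, uniformizer $t$ and perfect residue field. Let $q>1$ be a power of $p$, and put $\mathfrak o'=\mathfrak o[t^{1/q}]$ and $k'=k(t^{1/q})$. Assume that $G'$ is quasi-split and splits over a tame extension. For a parahoric group scheme $\mathcal G'$ of $G'$, let $\mathcal G=\operatorname{Res}_{\mathfrak o'/\mathfrak o}\mathcal G'$ be the corresponding parahoric group scheme of $G$.

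**Theorem 1.4.** The scheme $\mathcal G$ is $(\mathcal G\times_{\mathfrak o}\mathcal G)$-equivariantly the complement of a strict normal crossings divisor in a regular flat projective $\mathfrak o$-scheme. If $\mathcal G'$ is hyperspecial, we can arrange that $\mathcal G$ is fiberwise dense, although $\mathcal G$ is not reductive.

Here is the idea. Weil restriction along $k(t^{1/q})/k$ is a twisted form of the space of $(q-1)$-jets, which has a weighted projective compactification [GG80, Voj07]. Descending it requires a quotient by $\alpha_q$, and for $q>p$ the jets that factor through Frobenius have unipotent stabilizers. We therefore take one $p$-th root at a time. After the first step the variety is no longer smooth over the base. However, $p$-th powers are constant on $(p-1)$-jets, so the next step only sees the foliations defined by the functions on the base. We formulate a condition on these foliations, related to Giraud's normal form [Gir83], and show that each step reproduces it. Orbifolds are presented by torus actions, as in [Wło22], and are turned into schemes only at the end, by Bergh's theorem [Ber17].

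**Remark 1.5.** We do not treat non-modular extensions, wound unipotent groups, or integral models for separable wildly ramified extensions. In particular, we do not construct regular compactifications of all smooth groups.

Section 2 sets up the towers of extensions. Section 3 contains the inductive step, and Section 4 proves Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6. Two appendices collect standard tools.

### 1.1. Notation and conventions

Schemes are separated, and smooth morphisms are of finite type. A *smooth scheme* with no base specified is smooth over $\mathbb F_p$, and $\Omega_X=\Omega_{X/\mathbb F_p}$. Étale coordinates on a smooth scheme form a $p$-basis.

A *strict normal crossings divisor* on a regular scheme is Zariski locally defined by a product of part of a regular system of parameters. A *pair* over a scheme $S$ is a smooth $S$-scheme $Z$ with an ordered family of $S$-smooth divisors $D_1,\dots,D_r$ meeting transversally over $S$. These divisors may be empty or disconnected. For a tuple $\sigma$ we write $d\sigma=d\sigma_1\wedge\dots\wedge d\sigma_r$.

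## 2. Towers of inseparable extensions

### 2.1. Setup

Fix powers $q_1\ge\dots\ge q_n>1$ of $p$. Let $n_l$ be the number of indices $a$ with $q_a\ge p^l$, and form the word
$$a_1a_2\cdots a_N=(1,2,\dots,n_1)(1,2,\dots,n_2)\cdots .$$
It prescribes the order in which we extract roots. We need the following property of this order.

**Lemma 2.1.** Let $i<j\le N$. If $a_{i+1}\cdots a_{j-1}$ has a repeated letter, then it contains $a_j$.

*Proof.* If $b$ is repeated, the subword contains $(b,\dots,n_l)(1,\dots,b)$ for some $l$. So it contains every letter $\le n_l$, and all later letters are $\le n_l$. ∎

Let $B=\operatorname{Spec}\mathbb F_p[t_1,\dots,t_n]$, and let $S$ be a smooth $B$-scheme. Put $z_{a,j}=t_a^{1/p^m}$, where $m$ counts the occurrences of $a$ in $a_1\cdots a_j$. Adjoining the $z_{a,j}$ to $\mathcal O_S$ defines a tower
$$S_N\to\dots\to S_0=S,\qquad \mathcal O_{S_j}=\mathcal O_{S_{j-1}}[\zeta_j]/(\zeta_j^p-\tau_j),$$
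where $\zeta_j=z_{a_j,j}$ and $\tau_j=z_{a_j,j-1}$.

If $(t,u)$ are local étale coordinates on $S$, then $(z_{\bullet,j},u)$ are étale coordinates on $S_j$. For $i\le j$, the differentials of functions on $S_i$ generate a subbundle of $\Omega_{S_j}$. A basis consists of the differentials of the $u$'s and the $dz_{a,j}$ with $a\notin\{a_{i+1},\dots,a_j\}$. Let $\omega_{i,j}$ be their wedge product. It is well defined up to units, which we ignore. For $i<j$ we have:

- **(2.1)** $\omega_{j,j}=d\zeta_j\wedge\omega_{j-1,j}$.
- **(2.2)** If $a_j$ does not occur in $a_{i+1}\cdots a_{j-1}$, then $\omega_{i,j-1}=d\tau_j\wedge\beta$, where $\beta$ pulls back to $\omega_{i,j}$.
- **(2.3)** If $a_j$ does occur there, then $\omega_{i,j-1}$ pulls back to $\omega_{i,j}$.

### 2.2. Fields

Suppose that $t_1,\dots,t_n\in k$ are $p$-independent. Then $k/\mathbb F_p(t_1,\dots,t_n)$ is separable. Hence $\operatorname{Spec}k\to B$ is a regular morphism, and $k$ is a filtered union of smooth $\mathcal O(B)$-algebras. The tower pulls back to a tower of fields $k=k_0\subset\dots\subset k_N$. Every finite modular extension arises as $k_N$. We recall two known facts.

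**Lemma 2.2.**

1. If $[k:k^p]=p$, a finite extension of inseparable degree $p^j$ is separable over $k^{1/p^j}$.
2. If $[k:k^p]\le p^2$, every finite purely inseparable extension $k'/k$ is modular.

*Proof.* The degree of imperfection is preserved by finite extensions. In (1), let $l$ be the maximal separable subextension. The extension is contained in $l^{1/p^j}$, and equals it by degree. This proves (1).

For (2) we may assume $[k:k^p]=p^2$. Take $m$ maximal with $l=k^{1/p^m}\subset k'$, and assume $l\ne k'$. Then $l\not\subset k'^p$, so $[k':lk'^p]\le p$ and $k'=l(z)$ is simple. The element $\tau=z^{[k':l]}$ is part of a $p$-basis $(\tau,\upsilon)$ of $l$. Now $k'=k(z,\upsilon)$, and $(\tau^{p^m},\upsilon^{p^m})$ is a $p$-basis of $k$. ∎

## 3. General results about jets

### 3.1. Setup

Stable torus actions and their quotients are defined in Appendix B.

**Definition 3.1.** A *model over $S_j$* consists of a smooth scheme $X$ with a morphism to $S_j$, a stable action of a split torus $T$ on $X$ over $S_j$, and semi-invariant functions $\sigma_1,\dots,\sigma_r$, such that:

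- **(M1)** The weights of the $\sigma_l$ form a basis of $X^*(T)$, and $\sigma:X\to\mathbb A^r$ is smooth.
- **(M2)** For each $i\le j$ there is a Laurent monomial $\nu_i$ in the $\sigma_l$ such that locally
$$d\sigma\wedge\omega_{i,j}=\nu_i\,\eta_i,$$
where $\eta_i$ is a nowhere vanishing form on $X$.
- **(M3)** $\nu_i=1$ whenever $a_{i+1}\cdots a_j$ has a repeated letter.

The model is *projective* if its quotient is projective over $S$. Its *interior* is $U=\{\sigma_1=\dots=\sigma_r=1\}$.

The dense open subset $X^\circ=\{\sigma_1\cdots\sigma_r\ne0\}$ is isomorphic to $T\times U$. Thus $[X/T]$ is smooth over $\mathbb F_p$ and contains $U$ as the complement of a strict normal crossings divisor. By (M2), $U$ is smooth over $S_j$. The scheme $X$ need not be.

**Example 3.2.** Let $(Z,D_1,\dots,D_{r'})$ be a pair over $S_j$. Let $\widehat Z\to Z$ be the $\mathbb G_m^{r'}$-torsor of trivializations of the $\mathcal O(D_l)$. The canonical sections of these bundles define a smooth morphism $\widehat Z\to S_j\times\mathbb A^{r'}$. So $\widehat Z$ is a model with all $\nu_i=1$, with quotient $Z$ and interior $Z\setminus\bigcup D_l$.

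If $X$ is any model over $S_j$, then $X\times_{S_j}\widehat Z$ is smooth over $X\times\mathbb A^{r'}$. It is therefore a model with the same $\nu_i$ as $X$. It is projective if $X$ and $Z$ are.

For the rest of this section, $X$ is a model over $S_j$ with $j\ge1$, and we write $\zeta=\zeta_j$ and $\tau=\tau_j$.

### 3.2. Adapted coordinates

The form $\eta_i$ is decomposable on $X^\circ$. It is therefore decomposable everywhere, since the Plücker embedding is closed. So it defines a subbundle $\mathcal N_i\subset\Omega_X$. The inclusion $\mathcal N_{j-1}\subset\mathcal N_j$ has corank one. Put
$$\mathcal A=\{g\in\mathcal O_X: dg\in\mathcal N_{j-1}\},\qquad \nu=\nu_j/\nu_{j-1}.$$
By (2.1), $d\zeta\wedge\eta_{j-1}=\nu\eta_j$. Hence $\nu$ is a regular function, and the class of $d\zeta$ is $\nu$ times a generator of $\mathcal N_j/\mathcal N_{j-1}$. The sheaf $\mathcal A$ contains $\nu$, the $\sigma_l$ and the functions on $S_{j-1}$.

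**Lemma 3.3.** Locally on $X$ there are étale coordinates $(v,w,x)$, where $v$ and $x$ are tuples and $w$ is a single function, such that
$$\mathcal A=\mathcal O_X^p[v],\qquad \zeta-\nu w\in\mathcal A.$$
The second condition determines $w$ modulo $\mathcal A$.

*Proof.* By Lemma A.1 there are étale coordinates $(v,w_1,x)$ such that the differentials of $v$ form a basis of $\mathcal N_{j-1}$, and those of $(v,w_1)$ form a basis of $\mathcal N_j$. The same lemma gives $\mathcal A=\mathcal O_X^p[v]$ and $\zeta=\sum_{i<p}b_iw_1^i$ with $b_i\in\mathcal A$.

The function $\sum ib_iw_1^{i-1}$ is $\nu$ times a unit. The powers $w_1^i$ with $i<p$ belong to an $\mathcal A$-basis of $\mathcal O_X$, so $\nu$ divides $b_1,\dots,b_{p-1}$ in $\mathcal A$. Take $w=(\zeta-b_0)/\nu$. Then $dw$ generates $\mathcal N_j/\mathcal N_{j-1}$, so $(v,w,x)$ are étale coordinates.

If $w'$ is another choice, then $\nu\,d(w-w')\in\mathcal N_{j-1}$. Since $\mathcal N_{j-1}$ is a subbundle, $w-w'\in\mathcal A$. ∎

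### 3.3. The inductive step

Let $\alpha_p=\operatorname{Spec}\mathbb F_p[y]/(y^p)$, and consider the jet scheme $\underline{\operatorname{Hom}}(\alpha_p,X)$, which is affine over $X$. A local function $g$ on $X$ defines functions $g^{(i)}$ on jets $f$ by
$$f^*g=\sum_{i<p}g^{(i)}y^i .$$
Rescaling $y$ gives a $\mathbb G_m$-action for which $g^{(i)}$ has weight $i$. Translating $y$ gives an $\alpha_p$-action, with vector field
$$\partial g^{(i)}=(i+1)g^{(i+1)}\quad(i<p-1),\qquad \partial g^{(p-1)}=0.$$

**Construction 3.4.** Let $J$ be the closed subscheme of the jet scheme defined by
$$g^{(i)}=0\quad(g\in\mathcal A,\ i\ge1),\qquad w^{(i)}=0\quad(i\ge2).$$
By Lemma 3.3, both $J$ and the function $\rho=w^{(1)}$ on $J$ are globally defined. Since $p$-th powers are constant on every jet, the first set of equations amounts to $v^{(i)}=0$ for $i\ge1$. So $J$ is locally an affine space over $X$ with coordinates
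$$\rho,\ x^{(1)},\dots,x^{(p-1)}.\tag{3.1}$$

In particular $J$ is the schematic closure of its part over $X^\circ$. There the equations say that $\sigma$ and the functions on $S_{j-1}$ are constant on $f$, and that $f^*\zeta$ has degree at most one. Hence $J$ is stable under $T'=T\times\mathbb G_m$, and $\rho=\zeta^{(1)}/\nu$ is semi-invariant.

The ideal of $J$ is also stable under $\partial$. We have $\partial w^{(0)}=\rho$ and $\partial x^{(i-1)}=ix^{(i)}$ for $0<i<p$. Therefore $\partial$ vanishes nowhere on the open subscheme $J^\times\subset J$ of nonconstant jets. Define
$$Q=Q(X)=J^\times/\alpha_p,$$
and let $h:J^\times\to Q$ and $\operatorname{ev}:J^\times\to X$ be the projections.

The torus $T'$ normalizes $\alpha_p$, so it acts on $Q$. The functions $\sigma_l$, $\rho$ and the functions on $S_{j-1}$ are killed by $\partial$, so they descend to $Q$.

**Theorem 3.5.** The triple $(Q,T',(\sigma,\rho))$ is a model over $S_{j-1}$ with interior $\operatorname{Res}_{S_j/S_{j-1}}U$. It is projective if $X$ is.

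*Proof.* **Stability.** By Lemma B.1, $T'$ acts stably on $J^\times$, with a quotient $Y_1$ that is projective over the quotient of $X$. The map $h$ is a homeomorphism, and $\mathcal O_{J^\times}^p\subset\mathcal O_Q\subset\mathcal O_{J^\times}$. Take $T'$-invariants over affine opens of $Y_1$. This gives a quotient $Y_2$ of $Q$, with the same underlying space as $Y_1$, such that
$$\mathcal O_S\cdot\mathcal O_{Y_1}^p\subset\mathcal O_{Y_2}\subset\mathcal O_{Y_1}.$$
So $Y_2$ is finite over the relative Frobenius twist of $Y_1/S$, and is projective over $S$ if $Y_1$ is. The stabilizers on $Q$ are finite because $h$ is bijective on geometric points.

**(M1).** The scheme $Q$ is smooth by Lemma A.2. The $\sigma_l$ have $\mathbb G_m$-weight $0$ and $\rho$ has $\mathbb G_m$-weight $1$, so their weights form a basis of $X^*(T')$. By (3.1), the map $(\operatorname{ev},\rho):J^\times\to X\times\mathbb A^1$ is smooth. Hence $d\sigma\wedge d\rho$ vanishes nowhere on $J^\times$, and so nowhere on $Q$.

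**(M2) and (M3).** By Lemma A.2, locally $\mathcal O_{J^\times}=\mathcal O_Q[\xi]/(\xi^p-c)$ with $\partial\xi=1$. Since $\partial\zeta^{(0)}=\nu\rho$, the function $\lambda=\zeta^{(0)}-\nu\rho\xi$ lies in $\mathcal O_Q$. Taking $p$-th powers, we obtain on $Q$
$$\tau=\lambda^p+(\nu\rho)^pc,\qquad d\tau=(\nu\rho)^p\,dc.\tag{3.2}$$

Let $i\le j-1$. Suppose first that $a_j$ does not occur in $a_{i+1}\cdots a_{j-1}$, and take $\beta$ as in (2.2). Then
$$h^*(d\sigma\wedge d\rho\wedge\beta)=\nu_i\,d\rho\wedge\operatorname{ev}^*\eta_i,$$
and $d\rho\wedge\operatorname{ev}^*\eta_i$ vanishes nowhere. By (3.2) and Lemma A.2, condition (M2) holds on $Q$ with the monomial
$$\nu_i(Q)=(\nu\rho)^p\,\nu_i.\tag{3.3}$$
By Lemma 2.1 the word $a_{i+1}\cdots a_{j-1}$ has no repeated letter, so (M3) imposes nothing.

Suppose next that $a_j$ does occur in $a_{i+1}\cdots a_{j-1}$. Then $\nu_i=1$ by (M3) for $X$. By (2.3), the pullback of $d\sigma\wedge d\rho\wedge\omega_{i,j-1}$ to $J^\times$ is $d\rho\wedge\operatorname{ev}^*\eta_i$. So this form vanishes nowhere on $Q$, and we may take $\nu_i(Q)=1$.

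**The interior.** On $\{\sigma=1,\rho=1\}\subset J^\times$ we have $\nu=1$. An $R$-point of this subscheme is a point $f\in U(R[y]/(y^p))$ that lies over an $R$-point of $S_{j-1}$ and satisfies $f^*\zeta=\zeta_0+y$, where $\zeta_0\in R$ and $\zeta_0^p=\tau$. The substitution $\zeta=\zeta_0+y$ identifies $R[y]/(y^p)$ with $R[\zeta]/(\zeta^p-\tau)$. Thus the subscheme is
$$(\operatorname{Res}_{S_j/S_{j-1}}U)\times_{S_{j-1}}S_j .$$
The group $\alpha_p$ fixes the first factor and translates $\zeta_0$. The quotient is $\operatorname{Res}_{S_j/S_{j-1}}U$. ∎

### 3.4. Functoriality

**Lemma 3.6.** The construction $X\mapsto Q(X)$ is natural for isomorphisms of models. Moreover:

1. It commutes with smooth base change $S^\sharp\to S$.
2. A $T$-invariant morphism from $X$ to an $\mathbb F_p$-scheme $V$ induces a $T'$-invariant morphism $Q(X)\to V$. For every étale $V^\sharp\to V$ we have $Q(X\times_VV^\sharp)=Q(X)\times_VV^\sharp$.

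*Proof.* Naturality is clear. In (1), the functions on $S^\sharp$ lie in $\mathcal A$, so $J^\times$ is replaced by $J^\times\times_SS^\sharp$. The quotient by $\alpha_p$ commutes with this base change.

For (2), compose $X\to V$ with the morphism $Q\to X$ given by $g\mapsto(g^{(0)})^p$. Jets commute with étale pullback, so $J^\times$ is replaced by $J^\times\times_VV^\sharp$. After the faithfully flat base change $h$, the natural map $Q(X\times_VV^\sharp)\to Q(X)\times_VV^\sharp$ becomes a pullback of the relative Frobenius of $V^\sharp/V$. This is an isomorphism because $V^\sharp/V$ is étale. ∎

## 4. Compactification of Weil restrictions

### 4.1. The case of a smooth base

**Theorem 4.1.** Let $X_N$ be a projective model over $S_N$ with interior $U_N$. For $0\le j<N$, let $Z_j$ be a projective pair over $S_j$ with interior $U_j$. There is a projective $S$-scheme $W$, smooth over $\mathbb F_p$, in which
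$$U=\prod_{j=0}^N\operatorname{Res}_{S_j/S}U_j\qquad(\text{product over }S)$$
is the complement of a strict normal crossings divisor.

Suppose that smooth $S_j$-groups $H_j$ act on the pairs $Z_j$ for $j<N$, and that a smooth $S_N$-group $H_N$ acts on $X_N$, commuting with the torus and fixing $\sigma$. Then the action of $\mathcal H=\prod_j\operatorname{Res}_{S_j/S}H_j$ on $U$ extends to $W$.

*Proof.* Define downwards
$$X_j=Q(X_{j+1})\times_{S_j}\widehat Z_j .$$
By Theorem 3.5 and Example 3.2, $X_0$ is a projective model over $S$. Its interior is $U$, because Weil restriction is transitive and commutes with products. Let $T$ be its torus. Applying Theorem B.2 to $[X_0/T]$ gives $W$.

For the action, base change to the smooth $S$-scheme $S^\sharp=\mathcal H$. The universal point of $\mathcal H$ gives an automorphism of all the data over $S^\sharp$. By Lemma 3.6(1) and Theorem B.2, it induces automorphisms of $X_0\times_S\mathcal H$ and $W\times_S\mathcal H$. We get morphisms $\mathcal H\times_SX_0\to X_0$ and $\mathcal H\times_SW\to W$ extending the natural actions on $T\times U$ and $U$. They satisfy the axioms of an action by density and separatedness. ∎

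The same construction applies to data that are not projective. It then yields a scheme $W$ with all the stated properties except projectivity.

### 4.2. The case of a field

*Proof of Theorem 1.1.* By Lemma 2.2(1) in case (a), and by definition in case (b), there is a tower $k_0\subset\dots\subset k_N$ as in §2.2 such that $k'=\prod_jl_j$, with $l_j$ an étale $k_j$-algebra, possibly zero. The scheme $\operatorname{Res}_{l_j/k_j}Z_{l_j}$ is smooth and projective. It contains $U_j=\operatorname{Res}_{l_j/k_j}(Z\setminus D)_{l_j}$ as the complement of a relative normal crossings divisor.

Blow up the strata of this divisor in decreasing order of the number of branches. Étale locally this is the barycentric subdivision, and it commutes with smooth morphisms. The result is a projective pair $Z_j$ over $k_j$, with divisors indexed by the number of branches. The group $H_j=\operatorname{Res}_{l_j/k_j}H_{l_j}$ acts on this pair.

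Spread these data out over $S=\operatorname{Spec}R$, where $R\subset k$ is smooth over $\mathcal O(B)$. Apply Theorem 4.1 with $X_N=\widehat Z_N$, call the result $W_S$, and put $W=W_S\times_S\operatorname{Spec}k$. Projectivity and (iii) are clear. The morphism $\operatorname{Spec}k\to S$ need not be regular, so (i) and (ii) require an argument.

Cover each $Z_j$ by affine opens $Z_j^\sharp$ that are étale over an affine space over $S_j$, in such a way that each boundary divisor is empty or the preimage of a coordinate hyperplane. Repeated use of Lemma 3.6(2) gives a morphism from $W_S$ to the product of the $Z_j$ over $\mathbb F_p$. By that lemma and Theorem B.2, the open subset of $W_S$ above $\prod Z_j^\sharp$ is the result of our construction for the pairs $Z_j^\sharp$.

By the same two results, this open subset is étale over $W^{\mathrm{st}}\times_BS$, compatibly with the boundaries. Here $W^{\mathrm{st}}$ is the result of the construction over the base $B$ for affine spaces with coordinate hyperplanes. So $W$ is locally étale over $W^{\mathrm{st}}\times_B\operatorname{Spec}k$. Since $\operatorname{Spec}k\to B$ is regular, this scheme is regular and its boundary has strict normal crossings. ∎

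## 5. Pseudo-reductive groups

### 5.1. Boundary divisors

*Proof of Theorem 1.2.* Take $S=B$. Let $Z$ be the wonderful compactification of the split group, viewed as a pair over $S_N$ with divisors indexed by $\Delta$. Put $X_N=\widehat Z$ and $X_{j-1}=Q(X_j)$, and let $\rho_j$ be the function introduced on $X_{j-1}$. Set
$$\mathcal W=[X_0/T]\times_B\operatorname{Spec}k,\qquad D_\alpha=\{\sigma_\alpha=0\},\qquad E_j=\{\rho_j=0\}.$$
The first assertion and (1) follow from Theorem 3.5, the proof of Theorem 4.1 and the regularity of $\operatorname{Spec}k\to B$.

For (2), we show by descending induction that any set of boundary functions on $X_j\times_B\operatorname{Spec}k$ has nonempty irreducible zero locus. For $j=N$ this is a basic property of the wonderful compactification. Let $d>0$ be the relative dimension of the interior of $X_j$. By (3.1), both $J^\times$ and its divisor $\{\rho=0\}$ are Zariski locally trivial over $X_j$, with fibers $\mathbb A^{d(p-1)+1}\setminus\{0\}$ and $\mathbb A^{d(p-1)}\setminus\{0\}$. Since $h$ is a universal homeomorphism, the claim passes to $X_{j-1}$.

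For (3), we may assume $N\ge1$ and $n=1$. Then $\omega_{i,j}=1$ for $i<j$, so $\nu_i=1$ on $X_j$ for these $i$. By (3.2) and (3.3), on $X_0$ we have
$$dt_1=\rho_1^{p}\rho_2^{p^2}\cdots\rho_N^{p^N}\,dc,$$
with $dc$ nowhere vanishing. The non-smooth locus of $X_0\to B$ is the zero locus of $dt_1$. ∎

### 5.2. Pseudo-flag varieties

*Proof of Theorem 1.3.* Since $P$ contains the $k$-unipotent radical, we may assume for (1) that $L$ is pseudo-reductive and $P=P_L(\lambda)$. If $L$ is commutative, then $L/P$ is a point.

Otherwise, since $p\ge5$, the group $L$ is standard [CGP15, Theorems 4.1.1 and 5.1.1]. That is,
$$L=(\operatorname{Res}_{k'/k}G'\rtimes C)/\operatorname{Res}_{k'/k}T',$$
where $k'$ is a finite reduced $k$-algebra, $G'$ is semisimple and simply connected with maximal torus $T'$, and $C$ is a commutative group acting through $\operatorname{Res}_{k'/k}(T'/Z_{G'})$. This gives a homomorphism
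$$\varphi:L\to L_1=\operatorname{Res}_{k'/k}G'_{\mathrm{ad}}$$
with central kernel, whose image contains the derived group of $L_1$.

The group $L_1$ is the product of its derived group and any Cartan subgroup. So $L$ acts transitively on $L_1/P_{L_1}(\varphi\lambda)$. The stabilizer of the base point is $P$, because $\ker\varphi\subset P$ and $\varphi(P)=P_{\varphi(L)}(\varphi\lambda)$. Finally, $P_{L_1}(\varphi\lambda)=\operatorname{Res}_{k'/k}P'$ for a parabolic subgroup $P'\subset G'_{\mathrm{ad}}$. Therefore
$$L/P\cong\operatorname{Res}_{k'/k}(G'_{\mathrm{ad}}/P').$$
For the facts just used, see [CGP15, §§1.2, 1.3, 2.1, 2.2 and A.5]. Theorem 1.1 now gives (1).

For (2) we may assume that $k$ is separably closed. Suppose that $W$ is a smooth equivariant compactification of $Y=L/P$ with nonempty boundary, and let $A\subset L$ be a maximal torus. The fixed scheme $W^A$ is smooth. A pseudo-parabolic subgroup containing $A$ contains its centralizer, so the tangent spaces of $Y$ at fixed $k$-points have no zero weight. Thus $Y^A$ is finite, and it is open and closed in $W^A$.

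By Borel's fixed point theorem, the boundary meets $W^A$. It therefore contains a connected component of $W^A$, and hence a $k$-point. Since $W$ is smooth, this point is the specialization of a point of $Y(k((s)))$. But $Y(k((s)))=Y(k[[s]])$, because $Y$ is pseudo-complete [CGP15, Proposition C.1.6]. This contradicts the separatedness of $W$. ∎

## 6. Integral models

We prove Theorem 1.4. Take $n=1$ and $q_1=q$, and write $s=t^{1/q}$. We construct a projective model over $S_N$ whose interior gives $\mathcal G'$, and then apply Theorem 4.1.

### 6.1. Group setup

We use the familiar description of parahoric group schemes by fixed points; compare [BS15].

Let $G_0$ be the pinned split form of $G'$. Then $G'$ is the twist of $G_0$ along $k'(s^{1/e})/k'$ by a homomorphism $\theta$ from $\mu_e$ to the pinned automorphisms, where $p\nmid e$. Choose a finite field $\mathbb F\subset\mathfrak o$ containing the $e$-th roots of unity. We work over $\mathbb F$, with $S=\operatorname{Spec}\mathbb F[t]$ and $S_N=\operatorname{Spec}\mathbb F[s]$.

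Up to conjugacy, $\mathcal G'$ is attached to a point $\gamma/m$ of the standard apartment, where $\gamma$ is a $\theta$-fixed cocharacter and $e\mid m$. We allow $p\mid m$. Let $\epsilon\in\mu_m$ act on $G_0$ by $\operatorname{Int}(\gamma(\epsilon))\circ\theta(\epsilon^{m/e})$. With $z^m=s$, put
$$\mathcal K=(\operatorname{Res}_{\mathbb F[z]/\mathbb F[s]}G_0)^{\mu_m}.$$
This group scheme is affine. It is smooth, since fixed points of a diagonalizable group on a smooth scheme are smooth [CGP15, Proposition A.8.10].

Conjugation by $\gamma(z)^{-1}$ identifies $\mathcal K_{k'}$ with $G'$. It identifies $\mathcal K(\mathfrak o')$ with
$$G'(k')\cap\gamma(z)^{-1}G_0(\mathfrak o'[z])\gamma(z).$$
This is the stabilizer of the point $\gamma/m$, which becomes hyperspecial over $k'(z)$. A smooth affine model over $\mathfrak o'$ is determined by its integral points [BT84, 1.7]. Hence the relative identity component $\mathcal K^0$ pulls back to $\mathcal G'$.

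### 6.2. A projective model

**Proposition 6.1.** There is a projective model over $S_N$ with interior $\mathcal K^0$, to which the action of $\mathcal K^0\times\mathcal K^0$ extends, commuting with the torus and fixing the boundary functions.

*Proof.* Let $Z$ be the pair obtained from $\overline{G_0}$ by the blow-ups of §4.2. The group $(G_0\times G_0)\rtimes\operatorname{Aut}(G_0)$ preserves each of its $r$ divisors. It therefore acts on $\widehat Z$, commuting with $T=\mathbb G_m^r$ and fixing $\sigma$.

Let $M$ be the scheme whose $R$-points are the pairs $(c,f)$, where $c\in R$ and
$$f:\operatorname{Spec}R[y]/(y^m-c)\to\widehat Z$$
is $\mu_m$-equivariant. Each $\sigma_l\circ f$ is invariant, hence constant. The morphism $(\sigma,c):M\to\mathbb A^r\times\mathbb A^1$ is smooth, because $M$ is the $\mu_m$-fixed locus in a Weil restriction of the smooth morphism $\sigma$.

Put $J=M\times\mathbb A^1_\rho$. Passing to $\mu_m$-quotients, the equivariant map $(f,\rho y)$ defines an affine morphism
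$$J\to X^\flat=(\widehat Z\times\mathbb A^1_z)/\mu_m,\qquad\text{with } s=\rho^mc.$$
The action of $T$ on $X^\flat$ is stable. Its quotient $(Z\times\mathbb A^1_z)/\mu_m$ is projective over $S_N$.

If $g$ is a local function on $\widehat Z$ of $\mu_m$-weight $i\in\{0,\dots,m-1\}$, write $f^*g=g^{(i)}y^i$. The algebra of $J$ is generated by the $g^{(i)}$, $\rho$ and $c$. Rescaling $y$ gives these the degrees $i$, $1$ and $-m$. A monomial $c^a\rho^b\prod g^{(i)}$ of degree zero is the pullback of the invariant function $z^b\prod g$. Moreover $\{c=1\}\to X^\flat$ is the quotient map from $\widehat Z\times\mathbb A^1$. So the degree zero part is exactly $\mathcal O_{X^\flat}$.

By Lemma B.1, the torus $T\times\mathbb G_m$ acts stably, with projective quotient, on
$$X=J\setminus\{\rho=0,\ f\text{ constant}\}.$$
We have $d\sigma\wedge d\rho\wedge ds=\rho^m\,d\sigma\wedge d\rho\wedge dc$, and $\omega_{i,N}=1$ for $i<N$. So $X$ is a projective model with boundary functions $(\sigma,\rho)$. On its interior we have $c=s$ and $f$ takes values in $G_0$, so the interior is $\mathcal K$.

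A point $(g_1,g_2)$ of $\mathcal K\times\mathcal K$ acts by
$$f(y)\mapsto g_1(\rho y)\,f(y)\,g_2(\rho y)^{-1}.$$
This action commutes with the torus and fixes $\sigma$, $\rho$ and $c$. It preserves $X$, since the $g_i(\rho y)$ are constant when $\rho=0$.

It remains to remove the extra components of the fiber of $\mathcal K$ at $s=0$. The divisor $\{c=0\}\subset X$ is smooth and transversal to the boundary, so its connected components correspond to those of this fiber. Let $F$ be the union of the components not containing the identity. It is stable under the torus and under $\mathcal K^0\times\mathcal K^0$.

Replace $X$ by the $\mathbb G_m$-torsor of trivializations of $\mathcal O(F)$, and add the canonical section $\sigma'$ as a boundary function. Write $c=\sigma'c'$. In terms of a fiber coordinate $u$, the pair $(\sigma',c')$ is $(uc,u^{-1})$ near $F$ and $(u,c/u)$ away from $F$. Hence $(\sigma,\rho,\sigma',c')$ is smooth. Since $s=\rho^m\sigma'c'$, we obtain a projective model with $\nu_N=\rho^m\sigma'$ and interior $\mathcal K^0$. ∎

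### 6.3. Proof of Theorem 1.4

Apply Theorem 4.1 to this model, with $Z_j=S_j$ for $j<N$, to get $W\to S$. The uniformizer $t$ is not a $p$-th power in $k$, so $\operatorname{Spec}\mathfrak o\to S$ is a regular morphism. Thus $W_{\mathfrak o}$ is regular and projective, and it contains $\mathcal G$ equivariantly as the complement of a strict normal crossings divisor. It is flat because $\mathcal G$ is flat and dense.

Suppose that $\mathcal G'$ is hyperspecial, so that $\mathcal G'=(G_0)_{\mathfrak o'}$. Use instead the constant model $\widehat Z\times S_N$. Give $S^\sharp=\operatorname{Spec}\mathbb F[t,v]$ the two smooth morphisms $t$ and $t+v^q$ to $S$. They define the same tower and the same model. The two choices of $\zeta_j$ differ by a function on $S^\sharp$, which does not affect Construction 3.4.

By Lemma 3.6(1) and Theorem B.2, the two pullbacks of $W$ are isomorphic, compatibly with the boundaries. Hence, over any algebraically closed field containing $\mathbb F$, all fibers of $W\to S$ are isomorphic together with their boundaries. The interior is dense in the generic fiber, so it is dense in every fiber. ∎

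## Appendix A. Foliations

The following facts are standard; see [Eke87].

**Lemma A.1.** Let $X$ be smooth, and let $\mathcal N\subset\Omega_X$ be a subbundle that is generated by exact forms on a dense open subset. Put $\mathcal A=\{g:dg\in\mathcal N\}$. Then $d\mathcal A$ generates $\mathcal N$. If $(v,x)$ are étale coordinates and the differentials of $v$ form a basis of $\mathcal N$, then $\mathcal A=\mathcal O_X^p[v]$.

*Proof.* The annihilator $\mathcal F$ of $\mathcal N$ is closed under brackets and $p$-th powers, since it is a subbundle with these properties generically. Locally choose functions $x_l$ and a basis $\partial_i$ of $\mathcal F$ with $\partial_ix_l=\delta_{il}$. The derivations $[\partial_i,\partial_l]$ and $\partial_i^p$ lie in $\mathcal F$ and kill $x$, so they vanish.

The operator $\prod_i\sum_{m<p}(-x_i)^m\partial_i^m/m!$ therefore takes values in $\mathcal A$, and Taylor's formula gives $\mathcal O_X=\mathcal A[x]$. Since $\Omega_X=\mathcal N\oplus\bigoplus\mathcal O_X\,dx_l$, the first claim follows. For the second, $(v,x)$ is a $p$-basis and $\mathcal A$ is the common kernel of the $\partial/\partial x_l$. ∎

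**Lemma A.2.** Let $\alpha_p$ act on a smooth scheme $X$ through a nowhere vanishing vector field $\partial$, with quotient $h:X\to Q$. Then $Q$ is smooth, and locally $\mathcal O_X=\mathcal O_Q[\xi]/(\xi^p-c)$ with $\partial\xi=1$ and $dc$ nowhere vanishing.

Let $\beta$ be a form and $\nu$ a nonzerodivisor on $Q$. If $h^*\beta$ is $\nu$ times a nowhere vanishing form on $X$, then $dc\wedge\beta$ is $\nu$ times a nowhere vanishing form on $Q$.

*Proof.* The action is free, so $h$ is an $\alpha_p$-torsor. This gives the local description, and $Q$ is regular by flat descent. We have
$$\Omega_X=(\Omega_Q/\mathcal O_Q\,dc)\otimes\mathcal O_X\ \oplus\ \mathcal O_X\,d\xi .$$
Comparing ranks shows that $dc$ vanishes nowhere. By faithful flatness, the image of $\beta$ in $\bigwedge(\Omega_Q/\mathcal O_Q\,dc)$ is $\nu$ times a nowhere vanishing section. Wedging with $dc$ embeds this exterior algebra as a subbundle of $\bigwedge\Omega_Q$. ∎

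## Appendix B. Torus quotients

Let a split torus $T$ act over $S$ on an $S$-scheme $X$ of finite type. Call the action *stable* if its stabilizers are finite and there is an invariant affine morphism $\pi:X\to Y$ to an $S$-scheme of finite type with $(\pi_*\mathcal O_X)^T=\mathcal O_Y$. We call $Y$ the *quotient*.

In this situation all orbits are closed, so the characters trivial on a stabilizer extend from the orbit to semi-invariant functions. Hence, locally on $Y$, there are invertible semi-invariants whose weights span a subgroup of finite index in $X^*(T)$. It follows that $[X/T]$ is locally the quotient of an affine scheme by a finite diagonalizable group. It is thus a separated tame stack with coarse space $Y$.

**Lemma B.1.** Let $T$ act stably on $X$. Let $\mathcal R$ be a $T$-equivariant $\mathbb Z$-graded $\mathcal O_X$-algebra of finite type with $\mathcal R_0=\mathcal O_X$. Then $T\times\mathbb G_m$ acts stably on the complement of the zero locus of $\mathcal R_{>0}$ in $\operatorname{Spec}_X\mathcal R$. The quotient is $\operatorname{Proj}_Y(\pi_*\mathcal R_{\ge0})^T$.

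*Proof.* Work locally on $Y$. At a point of the complement, some $T$-semi-invariant element of positive degree is nonzero. Multiplying a suitable power of it by an invertible semi-invariant, we get a $T$-invariant element $g$ with the same property. So the affine opens $\{g\ne0\}$ cover the complement, and their rings of invariants are the standard charts of the Proj. A stabilizer has finite image in $T$, and it meets $\mathbb G_m$ inside $\mu_{\deg g}$. ∎

**Theorem B.2** (Bergh). Let $X$ be a model over $S$ with torus $T$, quotient $Y$ and interior $U$. There is a projective morphism $W\to Y$ such that $W$ is smooth over $\mathbb F_p$ and $U$ is the complement of a strict normal crossings divisor in $W$. Its formation is natural for isomorphisms and commutes with smooth base change on $Y$.

*Proof.* We use [Ber17, Theorem 1.2]. It attaches to a smooth tame stack of finite type with diagonalizable stabilizers, equipped with an ordered strict normal crossings divisor, a sequence of blow-ups and root constructions with smooth centers of positive codimension. The final coarse space is smooth, and the total boundary on it has strict normal crossings. The sequence is functorial for smooth stabilizer-preserving morphisms.

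Apply this over $\mathbb F_p$ to $[X/T]$ with the divisors $\{\sigma_l=0\}$, and let $W$ be the final coarse space. Functoriality for $U\to[X/T]$ and $U\to\operatorname{Spec}\mathbb F_p$ shows that $U$ is not modified. A root construction does not change the coarse space. Blowing up an ideal replaces the coarse space by the Proj of the invariants of the Rees algebra. So $W\to Y$ is projective.

Finally, a smooth base change on $Y$ is stabilizer preserving, and coarse spaces commute with it. ∎

## References

[BČS25] A. Bouthier, K. Česnavičius, F. Scavia, *Generically trivial torsors under constant groups*, arXiv:2505.00505.

[Ber17] D. Bergh, *Functorial destackification of tame stacks with abelian stabilisers*, Compos. Math. 153 (2017).

[Bri17] M. Brion, *Some structure theorems for algebraic groups*, Proc. Sympos. Pure Math. 94 (2017).

[BS15] V. Balaji, C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. 24 (2015).

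[BT84] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local II*, Publ. Math. IHÉS 60 (1984).

[CGP15] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge Univ. Press, 2015.

[Cha22] D. Chanfi, *Polyhedral compactifications of Bruhat–Tits buildings of quasi-reductive groups*, arXiv:2206.04775.

[CP19] V. Cossart, O. Piltant, *Resolution of singularities of arithmetical threefolds*, J. Algebra 529 (2019).

[DP83] C. De Concini, C. Procesi, *Complete symmetric varieties*, Lecture Notes in Math. 996 (1983).

[Eke87] T. Ekedahl, *Foliations and inseparable morphisms*, Proc. Sympos. Pure Math. 46 (1987).

[GG80] M. Green, P. Griffiths, *Two applications of algebraic geometry to entire holomorphic mappings*, The Chern Symposium 1979, Springer, 1980.

[Gir83] J. Giraud, *Forme normale d'une fonction sur une surface de caractéristique positive*, Bull. Soc. Math. France 111 (1983).

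[Li23] S. Li, *An equivariant compactification for adjoint reductive group schemes*, arXiv:2308.01715.

[Li25] S. Li, *Wonderful embedding for group schemes in Bruhat–Tits theory*, arXiv:2505.12777.

[Lou22] J. Lourenço, *Théorie de Bruhat–Tits pour les groupes quasi-réductifs*, J. Inst. Math. Jussieu 21 (2022).

[Nat26] A. Nath, *Compactification of reductive group schemes*, arXiv:2601.22462.

[Str87] E. Strickland, *A vanishing theorem for group compactifications*, Math. Ann. 277 (1987).

[Swe68] M. Sweedler, *Structure of inseparable extensions*, Ann. of Math. 87 (1968).

[Voj07] P. Vojta, *Jets via Hasse–Schmidt derivations*, arXiv:math/0407113.

[Wło22] J. Włodarczyk, *Functorial resolution by torus actions*, preprint, 2022.
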